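# Universal distribution of the output of a deep-layered machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** The output distribution of a deep random Boolean machine was recently found exactly, provided each node is a uniformly random function of the whole layer below. That solution rests on a symmetry which sparse circuits and neural networks lack. We determine the distribution at large width for circuits of every fan-in $K\ge3$ and for networks of Gaussian threshold units. In total variation, the entire truth table consists of tosses of a single coin, one for each block of a fine partition of the inputs, and depth enters only through the Wright–Fisher diffusion of the coin's bias. The crossover to constant functions occurs at a depth exponential in the width $k$, which we characterize. For circuits, it reaches the fully connected value exactly when $K-2\ln k\to\infty$.

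---

A layer of a Boolean network can send two inputs to the same state, and no later layer can separate them. Every deep machine of finite width therefore forgets its input eventually. We find the distribution of the function it computes while this is happening.

Fink [1] solved the case in which each of the $k$ nodes in a layer is a uniformly random function of all $k$ nodes below. The probability of an output then depends only on its Hamming weight, which follows a Wright–Fisher chain. He estimated the crossover depth as $2^k\ln3$ and conjectured a scaling limit in the depth divided by $2^k$. His layers are uniform random maps, whose compositions were studied in [2, 3]. For sparse circuits and neural networks, Mozeika, Li and Saad [4] took the width to infinity first, a limit which does not reach the depths considered here.

For sparse layers, the distance between two inputs follows the annealed dynamics of Derrida and Pomeau [5]. Golinelli and Derrida [6] computed exponential meeting times for a noisy version, and observed that the exponent appears unchanged for the first meeting among several trajectories. Bastolla and Parisi [7] obtained the noiseless pair exponent by a saddle-point argument, and argued that basin weights in chaotic Kauffman networks match those of a random map. The distance chain of sign networks appears in [8], and exponential persistence in rounded networks in [9].

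We follow all $2^k$ inputs at once. The key step is that simultaneous mergers are exponentially rare, even on the exponentially long depth scale of a single merger. The inputs therefore merge according to Kingman's coalescent [10], although the layers have no exchangeability. This gives the law of the whole truth table, and from it the crossover depth.

## Limiting distribution

A *gate* is a random function $f:\{0,1\}^k\to\{0,1\}$, and a *layer* $\Phi$ consists of $k$ independent gates. With all gates independent and identically distributed, the output at depth $n$ is
$$F_n=f\circ\Phi_n\circ\cdots\circ\Phi_1 .$$
The *distance* between two states is the fraction of bits in which they differ. Let $g_k(u)$ be the probability that a gate takes different values on two states at distance $u$. We begin with our two examples.

A *circuit gate* of fan-in $K$ reads $K$ distinct bits chosen uniformly, and applies a uniformly random Boolean function to them. Then
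$$g_k(d/k)=\frac{1-r_d}{2},\qquad r_d=\binom{k-d}{K}\Big/\binom kK .$$
Either $K\ge3$ is fixed or $K\to\infty$ with $k$. The machine of [1] is $K=k$.

A *threshold gate* returns 1 when $k^{-1/2}\sum_iJ_i(2x_i-1)+\sigma J_0>0$. Here the $J_i$ are independent standard Gaussians and $\sigma>0$ is fixed. Then
$$g_k(u)=\frac1\pi\arccos\Big(1-\frac{2u}{1+\sigma^2}\Big).$$

We use only three properties of the gates, which we verify for both examples below. They involve an interval $W=[u_-,u_+]\subset(0,1)$ and a constant $a>0$, both independent of $k$. A set of distinct states is *spread* if all its mutual distances lie in $W$.

**(A)** The probability of disagreement depends only on distance, and $g_k$ is nondecreasing. Below $W$, $g_k(u)\ge(1+a)u$. Above $W$, $g_k(u)\le u-a$. On $W$, $g_k$ is $(1-a)$-Lipschitz with values in $[u_-+a,u_+-a]$.

**(B)** On a spread set of at most four states, every word of gate outputs has probability at least $a$.

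**(C)** There is a law $\nu$ on $[0,1]$ with the following property for every $m$. Pass a spread set of $m$ states through $j$ layers and one gate. As $k\to\infty$ and then $j\to\infty$, the outputs converge in law, uniformly over the set, to $m$ tosses of one coin whose bias is drawn from $\nu$.

The depth scale comes from a $k\times k$ matrix. Let
$$Q_{d,j}=\binom kj g_k(d/k)^j\big(1-g_k(d/k)\big)^{k-j},\qquad 1\le d,j\le k,$$
let $\lambda$ be its largest eigenvalue, and set $N=1/(1-\lambda)$.

Let $X_t$ be the Wright–Fisher diffusion, with generator $\frac12x(1-x)\partial_x^2$ and $X_0\sim\nu$, and let $\nu_t$ be its law. Let $\Pi_n$ be the partition of the inputs by their state after $n$ layers.

Throughout, $k$ is large, and $c$ denotes a positive constant that is independent of $k$ and may change from line to line.

**Theorem 1.** *Assume (A)–(C). There is a depth $n_0\le e^{-ck}N$ such that two uniformly random inputs share a block of $\Pi=\Pi_{n_0}$ with probability at most $e^{-ck}$, and the following holds. For each $t_0>0$, uniformly in $t=n/N\ge t_0$,*
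$$\sum_F\big|P(F_n=F)-\widetilde P_t(F)\big|\to0\qquad(k\to\infty),$$
*where*
$$\widetilde P_t(F)=\mathbb E\Big[\mathbf 1\{F\text{ is constant on each block of }\Pi\}\int x^{b_1}(1-x)^{b_0}\,\nu_t(dx)\Big],\tag{1}$$
*and $b_1,b_0$ count the blocks on which $F$ is true and false.*

In words, we draw a bias from $\nu_t$ and toss the coin once for each block. The partition is fixed within an exponentially small fraction of the depth. Its blocks are small, so Chebyshev's inequality shows that the normalized Hamming weight $w(F_n)/2^k$ converges in law to $\nu_t$ when $n/N\to t>0$. The number of blocks diverges, so
$$P(F_n\text{ is not constant})\to S(t):=\nu_t\big((0,1)\big).\tag{2}$$

The next three sections prove Theorem 1.

## Spectral structure

For two states, the number $D_n$ of differing bits is a Markov chain, with $D_{n+1}$ binomial with parameters $k$ and $g_k(D_n/k)$. The states *merge* at the depth $\tau$ when it hits 0, and $Q$ is its transition matrix away from 0. Set $T=k^2$.

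**Lemma 1.** *Assume (A).*

*(i) From $W$, the distance leaves $W$ in one layer with probability at most $e^{-ck}$.*

*(ii) From any start and for any $n\ge T$, $P(D_n\neq0,\ D_n/k\notin W)\le e^{-ck}$.*

*(iii) $e^{ck}\le N\le a^{-k}$. For fixed $\delta>0$, from any distance at least $\delta$ and for all $n$,*
$$\big|P(\tau>n)-e^{-n/N}\big|\le e^{-ck}.$$

*Proof.* Part (i) is Hoeffding's inequality.

Below $W$, the Chernoff bound gives $P(D_{n+1}\le(1+a/2)d\mid D_n=d)\le e^{-cd}$. So with probability at least $\prod_{j\ge0}(1-e^{-c(1+a/2)^j})>0$, a nonzero distance grows geometrically until it is no longer below $W$. Above $W$, except with probability $e^{-ck}$, a layer lowers the distance by at least $a/2$ without taking it below $W$.

Each run of $O(\ln k)$ layers therefore reaches $W\cup\{0\}$ with probability at least $c$. There are more than $k$ such runs in $T$ layers. With (i), this proves (ii) for $n=T$, and the Markov property gives larger $n$. The same estimates show that a distance at least $\delta$ enters $W$ within a bounded number of layers, except with probability $e^{-ck}$.

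The matrix $Q$ is positive, so it has a left Perron probability vector $\mathbf v$. From the initial law $\mathbf v$, we have $P(\tau>n)=\lambda^n$ exactly. By (i), the submatrix indexed by $W$ has row sums at least $1-e^{-ck}$, so $\lambda\ge1-e^{-ck}$. Since $g_k\le1-a$, we also have $1-\lambda\ge a^k$. Applying (ii) to $\mathbf vQ^T=\lambda^T\mathbf v$ shows that $\mathbf v$ has mass at most $e^{-ck}$ outside $W$.

Couple the given chain to one started from $\mathbf v$, generating their binomials from the same uniform variables. While both are in $W$, the expected gap contracts by $1-a$ per layer. They therefore meet within $T$ layers, before either is absorbed, except with probability $e^{-ck}$. Finally, $|\lambda^n-e^{-n/N}|=O(1/N)$. ∎

## Mergers come one at a time

A merger is a large deviation, and we must exclude that the same deviation merges a second pair. Cauchy–Schwarz alone bounds the probability of a double merger by that of a single one. The next lemma gains an exponential factor. It is a form of hypercontractivity [11], which we prove directly.

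**Lemma 2.** *Assume (A) and (B), and apply one layer to a spread set of three or four states. Let $D,D^*$ be the resulting numbers of differing bits for two different pairs. If an event $\mathcal E$ has probability at most $e^{-c_0k}$, with $c_0>0$ fixed, then for all $\phi,\psi\ge0$,*
$$\mathbb E\big[\phi(D)\psi(D^*)\mathbf 1_{\mathcal E}\big]\le e^{-ck}\sqrt{\mathbb E\phi(D)^2\;\mathbb E\psi(D^*)^2}.$$

*Proof.* For one gate, let $\xi,\xi^*$ indicate disagreement on the two pairs. By (B), each of their four joint values has probability at least $a$. Their means $p,p^*$ thus lie in $[2a,1-2a]$.

Fix $i$ and $j$. Let $\Lambda(\xi)$ be the likelihood ratio of Bernoulli$(i/k)$ to Bernoulli$(p)$, and define $\Lambda^*(\xi^*)$ likewise from $j/k$ and $p^*$. A binomial with mean $i$ equals $i$ with probability at least $1/(k+1)$. So on $\{D=i\}$, the product of $\Lambda$ over the $k$ gates is at least $1/[(k+1)P(D=i)]$. Hence
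$$P(D=i,D^*=j,\mathcal E)\le(k+1)\sqrt{P(D=i)P(D^*=j)}\;\;\mathbb E\Big[\mathbf 1_{\mathcal E}\prod_{\rm gates}\sqrt{\Lambda\Lambda^*}\Big].\tag{3}$$

Put $\delta=ac_0$. If $|i/k-p|$ and $|j/k-p^*|$ are both at most $\delta$, then $\Lambda,\Lambda^*\le1+c_0/2$. The last expectation is then at most $e^{-c_0k/2}$.

Otherwise, say $|i/k-p|>\delta$. Then $|\Lambda(1)-\Lambda(0)|\ge4\delta$ and $\Lambda\le1/(2a)$, so $(\sqrt{\Lambda(1)}-\sqrt{\Lambda(0)})^2\ge8a\delta^2$. Keeping only the two joint values with $\xi^*=0$,
$$\mathbb E\sqrt{\Lambda\Lambda^*}=1-\tfrac12\mathbb E\big(\sqrt\Lambda-\sqrt{\Lambda^*}\big)^2\le1-2a^2\delta^2 .$$
The gates are independent, so the last expectation in (3) is again at most $e^{-ck}$.

Multiply (3) by $\phi(i)\psi(j)$ and sum. By Cauchy–Schwarz, $\sum_i\phi(i)\sqrt{P(D=i)}\le\sqrt{(k+1)\mathbb E\phi(D)^2}$, and similarly for $\psi$. ∎

**Lemma 3.** *Assume (A) and (B). From a spread set of three or four states, the probability that two different pairs merge within $L\le N$ layers is at most $36(L/N)^2+e^{-ck}$.*

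*Proof.* Let $\tau_1$ be the depth of the first merger, and let $i<\tau_1$ be the last earlier depth at which the set is spread. We work on $\{\tau_1\le L\}$ and consider three cases.

*A long excursion.* If $\tau_1>i+k^3$, the states are distinct but not spread at each of the depths $i+T,\dots,i+kT$. For a given $i$, this has probability at most $(6e^{-ck})^k$ by Lemma 1(ii). Summing over $i<N\le a^{-k}$ gives at most $e^{-ck}$.

*Two mergers close together.* Suppose $\tau_1\le i+k^3$ and two pairs have merged by $\tau_1+T$. Fix the two pairs, with merging depths $\tau,\tau^*$. For each $i\ge0$, let $\mathcal A_i$ be the event that:

- the original states are distinct and spread at depth $i$;
- some distance is outside $W$ at depth $i+1$;
- $\tau,\tau^*\le i+2k^3$.

Let $H(d)$ be the probability that a pair differing in $d$ bits merges within $2k^3-1$ layers, with $H(0)=1$. Given depth $i+1$, the third condition has probability at most
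$$\min\{H(D),H(D^*)\}\le\sqrt{H(D)H(D^*)}.$$
Condition on depth $i$ and apply Lemma 2 with $\phi=\psi=\sqrt H$, taking the second condition as $\mathcal E$. Bounding the geometric mean by the arithmetic mean and averaging,
$$P(\mathcal A_i)\le e^{-ck}\big[P(i<\tau\le i+2k^3)+P(i<\tau^*\le i+2k^3)\big].$$
Each value of $\tau$ or $\tau^*$ is counted for at most $2k^3$ values of $i$. So the sum over *all* depths satisfies $\sum_iP(\mathcal A_i)\le4k^3e^{-ck}$.

*Two mergers far apart.* Otherwise, only one pair has merged by $\tau_1+T$. By Lemma 1(ii), the surviving states are then spread, except with probability $6e^{-ck}$. Applying Lemma 1(iii) at depths 0 and $\tau_1+T$ bounds the remaining probability by $36(L/N+e^{-ck})^2$. ∎

## From pairs to the truth table

In Kingman's coalescent, each pair of blocks merges at rate 1. From any starting number, the expected time to reach $m$ blocks is at most $\sum_{j>m}\binom j2^{-1}=2/m$. We also use its duality with the diffusion [12]: if $m$ blocks have become $B$ blocks by time $t$, then
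$$\mathbb E[X_t^m\mid X_0=x]=\mathbb E[x^{B}].\tag{4}$$

*Exponentially many states follow the coalescent.* Choose a constant $\kappa\in(0,1]$ and put $\epsilon=e^{-\kappa k/2}$. Take $\kappa$ so small that $N\ge\epsilon^{-2}$ and that the errors in Lemmas 1 and 3, with $\delta=u_-$, are at most $\epsilon^2$. Divide the depth into stages of $L=\lceil\epsilon N\rceil$ layers. Then $L\ge2T$ and $h=L/N\in[\epsilon,2\epsilon]$.

Start a stage with a spread set of $m$ states. A given pair merges with probability $h+O(\epsilon^2)$, and two given pairs both merge with probability $O(\epsilon^2)$. The coalescent run for time $h$ obeys the same estimates. The two resulting partitions thus differ by $O(m^4\epsilon^2)$ in total variation. The surviving states are again spread, except with probability $m^2\epsilon^2$.

Let $M$ be the largest even integer not exceeding $\epsilon^{-1/8}$. For $m\le M$, couple the two processes through $\lceil k/\epsilon\rceil$ stages, at a total cost $O(k\epsilon^{1/2})$. By then the coalescent has a single block, except with probability $M^2e^{-k}$. We conclude:

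**(K)** *From any spread set of at most $M$ states, the partitions at depths $iL$ can be coupled to the coalescent at times $ih$. They agree for all $i$, and the survivors are spread, except with probability $e^{-ck}$.*

*All inputs reduce to at most $M$ states.* Take any $M$ distinct states and apply
$$R=T+L\lceil16/(Mh)\rceil\le17N/M$$
layers. After the first $T$, the survivors are spread except with probability $M^2\epsilon^2$. The coalescent reaches $M/2$ blocks in expected time at most $4/M$. By (K) and Markov's inequality, at most $M/2$ states remain with probability at least $2/3$. The expected loss is therefore at least $M/3$.

Let $B_n$ be the number of blocks of $\Pi_n$. If $B_n>M$, the states contain at least $B_n/(2M)$ disjoint groups of size $M$. Adding their expected losses gives
$$\mathbb E\big[B_{n+R}\mathbf 1\{B_{n+R}>M\}\big]\le\tfrac56\,\mathbb E\big[B_n\mathbf 1\{B_n>M\}\big].$$
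Hence $P(B_{10kR}>M)\le2^k(5/6)^{10k}\le3^{-k}$.

Set $n_0=10kR+T$, so that $n_0\le e^{-ck}N$. Except with probability $e^{-ck}$, the states at depth $n_0$ form a spread set of size at most $M$.

Two uniform inputs start at distance at least $1/4$, except with probability $e^{-ck}$. By Lemma 1(iii), they share a block of $\Pi$ with probability at most $n_0/N+e^{-ck}$. This is the first claim of Theorem 1.

*Reading the output.* Let $t=n/N\ge t_0$, and choose $n_1=n_0+iL$ with $L\le n-n_1<2L$. By (K), the partition at depth $n_1$ is, up to an error $e^{-ck}$, the coalescent run on the blocks of $\Pi$ for time $ih=t-o(1)$. It has more than $m$ blocks with probability at most $4/(mt_0)+o(1)$, so we may treat their number as bounded.

Fix $j$. By Lemma 1, with probability $1-o(1)$ these states are still distinct and spread at depth $n-j$. Apply (C), letting $k\to\infty$, then $j\to\infty$, then $m\to\infty$. The outputs on these states become tosses of a coin with bias $X_0\sim\nu$. Replacing the time $ih$ by $t$ costs $o(1)$, again because the number of blocks is tight.

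So, up to $o(1)$ in total variation, $F_n$ is obtained by running the coalescent on the blocks of $\Pi$ for time $t$ and tossing the coin once for each survivor. The coalescent restricted to $m$ of its blocks is again a coalescent. By (4), any $m$ given blocks of $\Pi$ are then all true with probability $\mathbb E X_t^m$. These probabilities determine the law by inclusion–exclusion, and they are those of (1). This proves Theorem 1. ∎

## Circuits and neural networks

We now verify (A)–(C). Write $g$ for the limit of $g_k$, and $u^*$ for its nonzero fixed point.

*Threshold gates.* Here $g(u)=\frac2\pi\arcsin\sqrt{u/(1+\sigma^2)}$. It is strictly concave on $[0,1/2]$, has infinite slope at 0, and satisfies $g(u)<u$ on $[1/2,1]$. So $u^*<1/2$ is unique and $g'(u^*)<1$. This gives (A) for a small interval $W$ centered on $u^*$.

At distance $u^*$, the Gaussian fields have correlation $\rho=\cos\pi u^*\in(0,1)$. If $W$ is small, the correlation matrix of up to four spread states is uniformly positive definite, which gives (B).

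In the limit of (C), all distances tend to $u^*$. The fields then converge to $\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_i$, with independent standard Gaussians. So (C) holds, with $\nu$ the law of $P(\sqrt\rho\,Z+\sqrt{1-\rho}\,Z_1>0\mid Z)$.

*Circuit gates.* Take $W=[1/3,2/3]$, for every $K\ge3$. We have $\frac12(1-(1-u)^3)\le g_k(u)\le\frac12$, and the lower bound is at least $19u/18$ for $u\le1/3$. For $d\ge k/3$, the discrete slope of $g_k$ is
$$\frac K2\binom{k-1-d}{K-1}\Big/\binom{k-1}{K-1}\le\frac K2\Big(\frac23\Big)^{K-1}\le\frac23 .$$
This gives (A).

For (B), choose the gate's bits one at a time. If two of the states are not yet distinguished, the next bit distinguishes them with probability at least $1/3$. So three bits distinguish four spread states with probability at least $1/27$, and the outputs are then independent fair tosses. Thus $a=1/432$ works.

If $K\to\infty$, a gate distinguishes $m$ spread states except with probability $m^2(2/3)^K$. So (C) holds with $\nu=\delta_{1/2}$.

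It remains to prove (C) for fixed $K$, where $g(u)=\frac12(1-(1-u)^K)$ and $1/3<u^*<1/2$. Write bits as $\pm1$. Each bit position of the $m$ states gives a column $\omega\in\{\pm1\}^m$; let $p$ be the empirical law of the columns. Let $\mathcal Gp$ be the law obtained by applying a uniform $K$-ary function entrywise to $K$ independent columns from $p$. By the law of large numbers, the output in (C) has law $\mathcal G^{j+1}p+o(1)$, uniformly in $p$.

Call $p$ admissible if any two entries disagree with probability in $W$. The map $\mathcal G$ preserves admissibility and drives these probabilities uniformly to $u^*$. We compare two admissible trajectories through their moments $q_U=\mathbb E\prod_{i\in U}\omega_i$ and $\tilde q_U$, changing the law of one of the $K$ columns at a time.

Given the gate and the other $K-1$ columns, output $i$ is $\gamma_i+\beta_i\omega_i$, with $|\gamma_i|+|\beta_i|=1$. So $q_U$ enters the next moment on $U$ with coefficient $\mathbb E\prod_{i\in U}\beta_i$. The other columns split $U$ into $b$ classes of identical entries. The $\beta_i$ are constant within classes and independent between them, taking the values $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Their product has conditional mean $2^{-b}$ if all classes have even size, and 0 otherwise.

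In the even case $|U|\ge2b$. By convexity, the fraction of pairs in $U$ that share a class is at least
$$\frac{|U|/b-1}{|U|-1}\ge\frac1{2b-1}\ge\frac43\,2^{-b}.$$
A given pair shares a class with probability tending to $(1-u^*)^{K-1}$. Summing over the $K$ columns, the total coefficient is asymptotically at most
$$\tfrac34K(1-u^*)^{K-1}<\tfrac34K(2/3)^{K-1}\le1 .$$
So for some $\theta<1$, after a bounded number of steps, the new moments satisfy
$$|q'_U-\tilde q'_U|\le\theta\,|q_U-\tilde q_U|+K\sum_{V\subsetneq U}|q_V-\tilde q_V| .$$

By induction on $|U|$, all admissible trajectories approach each other uniformly. Comparing $p$ with $\mathcal G^ip$ shows that they converge to a common limit. Starting from uniform columns shows that this limit is exchangeable and consistent in $m$. De Finetti's theorem gives (C).

The resulting $\nu$ is a fixed point of the recursion for local magnetizations of Derrida and Flyvbjerg [13]. In all our examples, $2\int x(1-x)\,\nu(dx)=u^*$.

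## Finite-depth crossover

Following [1], the crossover depth $n_{\rm c}$ is where the output becomes constant with probability $1/2$. Kimura's series for the survival of the diffusion [14] makes (2) explicit:
$$S(t)=\sum_{j\ge0}e^{-(j+1)(2j+1)t}\int\big[P_{2j}(1-2x)-P_{2j+2}(1-2x)\big]\,\nu(dx),\tag{5}$$
where the $P_j$ are Legendre polynomials. The leading term is $3u^*e^{-t}$.

The function $S$ decreases strictly from $\nu((0,1))$ to 0. This initial value is 1 for threshold gates and at least $2u^*>2/3$ for circuits. So $S(t_{\rm c})=1/2$ has a unique root. Adding a layer at the input end keeps a constant function constant, so the probability in (2) is monotone in $n$. Therefore
$$n_{\rm c}\sim t_{\rm c}N .$$

It remains to find $N$. Let $I(u|p)=u\ln\frac up+(1-u)\ln\frac{1-u}{1-p}$.

**Theorem 2.** *(i) For threshold gates or fixed $K\ge3$, $N=e^{\alpha k+o(k)}$, where*
$$\alpha=\inf\sum_{i=0}^{m-1}I\big(u_{i+1}\,|\,g(u_i)\big)$$
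*over finite sequences from $u_0=u^*$ to $u_m=0$. Moreover, $0<\alpha\le-\ln(1-u^*)<\ln2$.*

*(ii) If $K-2\ln k\to s\in[-\infty,\infty]$, then*
$$N/2^k\to\exp\big(-e^{-s/2}\big).$$

For circuits, part (i) makes rigorous the exponent computed in [7]. Its proof is the usual Freidlin–Wentzell argument [15].

*Proof of (i).* A step from $u$ to $u'$ has probability between $e^{-kI}/(k+1)$ and $e^{-kI}$, where $I=I(u'|g_k(u))$. The vector $\mathbf v$ concentrates at $u^*$, because it concentrates on $W$, satisfies $\mathbf vQ=\lambda\mathbf v$, and $g$ contracts $W$. Following a fixed sequence of cost $C$ therefore gives
$$m/N\ge P_{\mathbf v}(\tau\le m)\ge e^{-k(C+o(1))}.$$

Conversely, fix a small $\delta$. A distance at least $\delta$ comes within $\delta$ of $u^*$ in a bounded number of layers, except with probability $e^{-ck}$. So for some fixed $m$, spending $m$ consecutive layers at distance at least $\delta$ without doing so has probability at most $e^{-\alpha k}$.

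Otherwise, a merger requires a path of at most $m+1$ steps from within $\delta$ of $u^*$ to below $\delta$. There are polynomially many such paths. Each costs at least $\alpha-o_\delta(1)-o(1)$, since adding a first step from $u^*$ and a last step to 0 costs only $o_\delta(1)$. Starting at $u^*$, we get $P(\tau\le n)\le ne^{-k(\alpha-o_\delta(1)-o(1))}$. Take $n=\lceil N\rceil$, use Lemma 1(iii), and let $\delta\to0$.

Positivity of $\alpha$ follows from $N\ge e^{ck}$. The upper bound is the cost of a single jump to 0. ∎

*Proof of (ii).* Monotone coupling of the distance chains shows that $N$ is nondecreasing in $K$, and $N=2^k$ at $K=k$. So it suffices to treat finite $s$. Then $\mu_k=ke^{-K/2}\to\mu=e^{-s/2}$.

Define
$$y_d=v_d(1+r_d)^k,\qquad b_d=\binom kd\Big(\frac{1+r_d}2\Big)^k .$$
The absorption probability and the eigenvector equation become
$$Y:=\frac{2^k}N=\sum_{d\ge1}y_d,\qquad \lambda y_j=b_j\sum_{d\ge1}y_d\Big(\frac{1-r_d}{1+r_d}\Big)^j.\tag{6}$$
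Call $d$ *low* if $d\le k/K^2$, *high* if $d\ge0.4k$, and *middle* otherwise. Split $Y$ accordingly.

We first estimate the $b_d$. We have $1-Kd/k\le r_d\le(1-d/k)^K$ and $\frac12(1+e^{-x})\le e^{-x/2+x^2/8}$. Hence $b_d\to\mu^d/d!$ for fixed $d$, and
$$b_d\le\frac{\mu_k^d}{d!}\,e^{K^2d^2/8k}.$$
By dominated convergence, the low $b_d$ sum to $e^\mu-1+o(1)$. The middle $b_d$ sum to $o(1)$, by three bounds:

- For $d\le k/K$, the display gives $b_d\le\big(O(K^2k^{-3/4})\big)^d$.
- For $k/K<d\le k/20$, $b_d\le e^{0.2k}\big(\frac{1+e^{-1}}2\big)^k\le e^{-ck}$.
- For $k/20<d<0.4k$, $r_d\to0$ uniformly and $2^{-k}\binom kd\le e^{-ck}$.

For high $d$, $kr_d\le k(0.6)^K\to0$, because $2\ln(5/3)>1$. Since $\mathbf v$ concentrates at distance $1/2$, we get $Y_{\rm high}\to1$. Keeping only high $d$ in (6) gives $y_j\ge\mu^j/j!-o(1)$ for each fixed $j$. So $\liminf Y\ge e^\mu$.

For the upper bound, (6) gives $\lambda y_j\le b_jY$, so $Y_{\rm middle}=o(Y)$. For low $d$ we have $1-r_d\le1/K$. Therefore, for every $j\ge1$,
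$$\lambda y_j\le b_j\big(Y_{\rm high}+Y_{\rm middle}+Y/K\big).$$
Summing over low $j$ and adding the other two ranges gives $Y\le e^\mu+o(1)+o(Y)$. So $Y\to e^\mu$. ∎

## Comparison with the exact solution

At $K=k$, the matrix $Q$ has rank one and $\lambda=1-2^{-k}$, which is the eigenvalue $\lambda_2$ of [1]. The limit $\nu_t$, started from $\delta_{1/2}$, is the scaling limit conjectured there. For that machine alone, convergence of the Hamming weight also follows from the classical diffusion approximation [16].

Whenever $K\to\infty$, eq. (5) reads
$$S(t)=\tfrac32e^{-t}-\tfrac78e^{-6t}+\tfrac{11}{16}e^{-15t}-\cdots .$$
The first term alone gives Fink's constant $\ln3\approx1.099$. The full series gives $t_{\rm c}\approx1.096$. Combining this with Theorem 2:

| Gates | Crossover depth |
|---|---|
| Threshold gates, or fixed $K\ge3$ | $e^{\alpha k+o(k)}$, with $0<\alpha<\ln2$ |
| $K=2\ln k+s$ | $\sim t_{\rm c}\exp(-e^{-s/2})\,2^k$ |
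| $K-2\ln k\to\infty$, including $K=k$ | $\sim t_{\rm c}\,2^k$ |

So a fan-in just above $2\ln k$ reproduces both the limiting Hamming-weight law and the crossover depth of the fully connected machine. Bounded fan-in makes the collapse exponentially earlier. For $K=3$, for example, $u^*=(3-\sqrt5)/2$ and $n_{\rm c}\le\big(\frac{1+\sqrt5}2\big)^{k+o(k)}$.

## Discussion

The Wright–Fisher law of the solvable machine does not depend on its symmetry. For our gates, the architecture enters the limiting Hamming weight only through the depth scale $N$ and the initial law $\nu$.

The truth table retains more of the architecture, through $\Pi$. For fixed $K$, take two inputs that differ in one bit. Their number of differing bits initially converges to a branching process with Poisson$(K/2)$ offspring, which dies out with the probability $\eta\in(0,1)$ solving $\eta=e^{-K(1-\eta)/2}$. If it survives, the growth estimate in Lemma 1 carries it into $W$. By Theorem 1, the two outputs differ with limiting probability $(1-\eta)u^*e^{-t}$, against $u^*e^{-t}$ for distant inputs. Sparse machines thus favor agreement between neighbors even at exponential depth, and their output probabilities are not a function of Hamming weight alone.

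The restriction $K\ge3$ is sharp, by the frozen-core argument of Flyvbjerg [17]. A gate with $i$ non-constant arguments is constant with probability at least $2^{1-2^i}$. If $p_n$ is the probability that $F_n$ is not constant, this gives $p_{n+1}\le p_n-p_n^2/8+O(1/k)$ for $K=2$, and $p_{n+1}=p_n/2$ for $K=1$. In both cases the crossover depth is bounded.

Nor do pair statistics suffice. Uniformly random affine gates over $\mathbb F_2$ have the same $g_k$ and $N$ as the machine of [1], yet the normalized weight of their output is always $0$, $\frac12$ or $1$. They violate (B) on four states that sum to zero.

Our results are large-width limits, and we have not obtained a rate in Theorem 1. Total variation also does not control the relative probability of an individual, very rare function. That finer question is the one raised by simplicity bias, and we leave it open for sparse circuits and threshold networks.
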